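\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\QED}{\mbox{}\hfill \raisebox{-0.2pt}{\rule{5.6pt}{6pt}}\medskip\par}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,{\mathrm{d}}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\kp}{\mathsf{p}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\kg}{\mathsf{g}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Av}{\mathcal{M}}
\newcommand{\Rea}{\operatorname{Re}}

\title{On the optimal relaxation rate of classical particles interacting with a vibrating environment}
\author{Claude}
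\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study finitely many particles coupled to the three dimensional membranes of the Bruneau--De Bi\`evre friction model, with no external potential. An algebraic relaxation rate was known for two particles on a line, with small symmetric data and a large wave speed.

We treat any number of particles, in any dimension, with no smallness or symmetry assumption. The particles come to rest in clusters if the wave speed exceeds an explicit threshold. They do so for every wave speed if and only if the Fourier transform of the transverse form function does not vanish at all the positive multiples of some frequency.

In both cases, outside a discrete set of speeds lying below the threshold, the positions converge and a cluster of $m\geq2$ particles relaxes at the rate $t^{-1/(2m-2)}$. This exponent is optimal for every $m$ and in every dimension.
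\end{abstract}

\vspace*{.5cm}
{\small
\noindent{\bf Keywords.} Open systems. Particles coupled to a wave field. Radiation damping.\\[.4cm]
\noindent{\bf Math.~Subject Classification.} 82C22, 70F40, 34K25, 37K40.}

\section{Introduction}

A body moving through a medium at rest hands its energy over to the medium and eventually stops. L.~Bruneau \& S.~De Bi\`evre \cite{BdB} derived this behavior from a Hamiltonian model, in which a membrane is attached to each point $x\in\R^d$ and carries waves in a transverse variable $z$. We take $z\in\R^3$, the case which produces a linear friction. For $P$ particles with positions $q_1,\dots,q_P$, the equations are
\begin{subequations}\label{sys}
\begin{align}
&\ddot q_j(t)=-\iint_{\R^d\times\R^3}\sigma_1(q_j(t)-x)\,\sigma_2(z)\,\nabla_x\psi(t,x,z)\ud x\ud z,\\
&\Big(\frac1{c^2}\partial_{tt}^2\psi-\Delta_z\psi\Big)(t,x,z)=-\sigma_2(z)\sum_{k=1}^P\sigma_1(x-q_k(t)).\label{wave}
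\end{align}
\end{subequations}
Here $c>0$ is the wave speed, and the form functions $\sigma_1,\sigma_2$ are smooth, non negative, radial and compactly supported.

When $P=1$ and $c$ is large, the particle stops exponentially fast \cite{BdB}. Several particles attract each other through the membranes, and they can oscillate for a very long time in the well that they dig together; see \cite{GV} for the model and \cite{GVi} for simulations. A.~Vavasseur \cite{Vav} proved that the velocities tend to $0$ along bounded trajectories when $\widehat\sigma_2$ has no zero, and he described the formation of clusters in a confining potential. He left open the problem without external potential, where the trajectories are not known to be bounded. That problem was taken up by T.~Goudon, B.~Marcos, T.~Oudeville \& S.~Rota Nodari \cite{GMOR}. They showed that the equilibria are clusters of particles at rest, that the internal oscillations of a cluster are undamped at the linear level, and they obtained the following nonlinear result.

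\begin{theo}{\cite[Theorem 5.1]{GMOR}}\label{th_old}
Let $d=1$ and $P=2$. Suppose that the field vanishes initially and that $q_2=-q_1$. If $(q_1,\dot q_1)(0)$ is small enough and $c$ is large enough, then $|q_1(t)|+|\dot q_1(t)|\leq K(1+t/c)^{-1/2}$ for some $K>0$.
\end{theo}

Our purpose is to describe the large time behavior for all $d$ and $P$, and for data of any size. We assume either that $c$ exceeds an explicit constant $c_0$, which does not depend on the data, or that the radial profile of $\widehat\sigma_2$ vanishes on no progression:
\begin{equation}\tag{NP}\label{NP}
\text{there is no $\lambda>0$ such that $\widehat\sigma_2(k\lambda)=0$ for all integers $k\geq1$.}
\end{equation}
Then the particles always gather in clusters and their velocities decay algebraically. Some assumption of this kind is needed: if \eqref{NP} fails, there are undamped periodic motions for all small $c$. Our main result is that, unless $c$ belongs to a discrete set of resonant speeds, all the positions converge and
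\begin{equation}\label{main_intro}
|q_j(t)-q_j^\infty|+|\dot q_j(t)|\leq C\,t^{-\frac1{2m-2}}\qquad\text{if $q_j$ ends in a cluster of $m\geq2$ particles.}
\end{equation}
No speed $c>c_0$ is resonant, and no speed at all is resonant if $\widehat\sigma_2$ has no zero. The exponent in \eqref{main_intro} is attained for every $m$. The rate $t^{-1/2}$ of Theorem~\ref{th_old} is thus specific to pairs.

The exponent has a simple origin. The membranes only feel the density of the particles. If $m$ particles oscillate with amplitude $r$ and evenly spread phases, their moments of order less than $m$ are constant at leading order, and the radiated power is as small as $r^{2m}$. It cannot be smaller, since $m$ points on a line are determined by their first $m$ moments. The energy is of order $r^2$, and $\frac{\ud}{\ud t}r^2\simeq-r^{2m}$ gives \eqref{main_intro}.

Several ingredients come from earlier works. The use of the radiated energy together with the Wiener condition $\widehat\sigma_2\neq0$ goes back to \cite{KSK}, and the factorization of the memory kernel is in \cite{Vav}. Damping through higher harmonics is familiar from the nonlinear Fermi golden rule \cite{SW}. To pass from the Wiener condition to \eqref{NP}, we adapt the method by which \cite{LM,KL} classify the tilings of the line. The slowest solutions are obtained by correcting a formal solution, in the spirit of \cite{Kuz}. As in \cite[Section~4]{GMOR}, the initial field is compactly supported in $z$. We do not obtain the optimal rate at the resonant speeds, see Remark~\ref{rmk_res}.

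Section~\ref{prelim} reduces the problem to a delay equation with a decreasing energy. In Section~\ref{clusters}, we study the motions which do not radiate and deduce that clusters form (Theorem~\ref{th_clusters}). In Section~\ref{algebraic}, we bound the dissipation from below and get a first algebraic rate (Proposition~\ref{prop_alg}). The convergence of the positions and \eqref{main_intro} are proved in Section~\ref{large} (Theorem~\ref{th_main}). Finally, Section~\ref{optimal} is devoted to the lower bounds (Theorem~\ref{th_opt}).

\section{Preliminaries and reduction to a delay equation}\label{prelim}

The following assumptions are in force everywhere.
\begin{itemize}
\item[h1)] $\sigma_1\in C^\infty(\R^d)$ is non negative, radial and non increasing in $|x|$. Its support is the closed ball of radius $R_1>0$.
\item[h2)] $\sigma_2\in C^\infty(\R^3)$ is non negative, radial, not identically $0$, and supported in $B(0,R_2)$.
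\item[h3)] The initial field $(\psi,\partial_t\psi)|_{t=0}$ has finite energy, that is $\nabla_z\psi,\partial_t\psi\in L^2(\R^d\times\R^3)$, and it is supported in $\R^d\times B(0,R_0)$ for some $R_0$.
\end{itemize}
The initial positions and velocities are arbitrary. The solution exists globally and is unique, see \cite{dBGV,GMOR}. We use the convention $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\ud x$, and a radial function is identified with its profile. Thus $r\mapsto\widehat\sigma_2(r)$ is a real, even, entire function of exponential type. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the inner product and the norm of $L^2(\R^d)$. The notation $\OO(t^{-\infty})$ means $\OO(t^{-N})$ for all $N$. Constants $C$ may depend on the parameters and on the solution.

Let $\Sigma=\sigma_1*\sigma_1$ and $\alpha=\|\partial_1\sigma_1\|^2$. Then $D^2\Sigma(0)=-\alpha\,\mathbb I$, and $|D^2\Sigma|\leq\alpha$ in operator norm. The last two items below will control clusters which touch each other.

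\begin{lemma}\label{lem_Sigma}
\begin{itemize}
\item[(i)] We have $\Sigma'(r)<0$ for $0<r<2R_1$, and $\Sigma(r)=0$ for $r\geq2R_1$.
\item[(ii)] For $|x|\geq R_1$, we have $\Sigma(x)\leq R_1|\nabla\Sigma(x)|\leq C\,\Sigma(x)^{3/4}$.
\item[(iii)] For any $N\geq1$, $|x|\geq R_1$ and $|h|\leq\delta\leq1$, we have
\[|\nabla\Sigma(x+h)-\nabla\Sigma(x)|\leq C_N\big(\delta^{1/2}|\nabla\Sigma(x)|+\delta^N\big).\]
\end{itemize}
\end{lemma}

\noindent{\bf Proof.}
Write $\sigma_1=\int_0^{R_1}\mathbf 1_{B(0,a)}|\sigma_1'(a)|\ud a$. The volume of $B(0,a)\cap B(re_1,b)$ is non increasing in $r$, with a negative derivative for $|a-b|<r<a+b$. Taking $a,b$ close to $R_1$ gives (i).

For $r\geq R_1$, we have $\Sigma''(r)=\int\partial_1\sigma_1(y)\,\partial_1\sigma_1(re_1-y)\ud y\geq0$, because $0\leq y_1\leq r$ on the support of the integrand. So $\Sigma$ and $|\Sigma'|$ are both non increasing on $[R_1,\infty)$, and the first inequality in (ii) follows. We apply to $\Sigma$ and to $\Sigma'$ the Landau--Kolmogorov inequality $\|f^{(i)}\|_\infty\leq C\|f\|_\infty^{1-i/n}\|f^{(n)}\|_\infty^{i/n}$ on the half line $[r,\infty)$, with $n$ large. This gives the second inequality in (ii), as well as $|D^i\Sigma(x)|\leq C_{i,\theta}|\nabla\Sigma(x)|^{1-\theta}$ for all $i\geq1$ and $\theta\in(0,1)$. By Taylor's formula, the left hand side in (iii) is at most $C\delta|\nabla\Sigma(x)|^{1-\theta}+C\delta^N$. We take $\theta=\frac1{2N}$ and distinguish whether $|\nabla\Sigma(x)|$ is larger or smaller than $\delta^N$.
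\QED

Let $\tau=2R_2/c$. We introduce three non negative kernels, which vanish for $t<0$ and are given for $t\geq0$ by
\begin{align*}
\kp(t)&=\frac c{2\pi^2}\int_0^\infty r\sin(ctr)\,\widehat\sigma_2(r)^2\ud r=c^2t\,(\sigma_2*\sigma_2)(ct),\\
\kk(t)&=\int_t^\infty\kp(s)\ud s=\frac1{2\pi^2}\int_0^\infty\cos(ctr)\,\widehat\sigma_2(r)^2\ud r,\\
\kg(t)&=\sqrt{\frac c{2\pi}}\int_{\R^2}\sigma_2(ct-R_2,z')\ud z'.
\end{align*}
They are supported in $[0,\tau]$, and $\kappa=\kk(0)=\int\kp$ does not depend on $c$. Taking Fourier transforms, we find
\begin{equation}\label{kernels}
\widehat\kp(\nu)=\kappa-i\nu\,\widehat\kk(\nu),\qquad 2\Rea\widehat\kk(\nu)=|\widehat\kg(\nu)|^2=\frac{\widehat\sigma_2(\nu/c)^2}{2\pi c}.
\end{equation}
In particular $\kk(t)=\int\kg(t+u)\kg(u)\ud u$ for $t\geq0$.

We solve \eqref{wave} as in \cite[Section~2]{GMOR}. By Huygens' principle, the initial field no longer acts after the time $t_0=\max(\tau,(R_0+R_2)/c)$, and for $t\geq t_0$ we have
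\begin{equation}\label{delay}
\ddot q_j(t)=\sum_{k}\int_0^\tau\kp(s)\,\nabla\Sigma\big(q_j(t)-q_k(t-s)\big)\ud s.
\end{equation}
Conversely, any solution of \eqref{delay} for $t\geq t_1$ comes from a solution of \eqref{sys} whose field satisfies h3) at time $t_1$: it suffices to solve \eqref{wave} with zero data at time $t_1-\tau$.

\begin{lemma}\label{lem_energy}
Suppose that the $q_j$ solve \eqref{delay} with additional forces $f_j$ in the right hand side. Set $\rho(t)=\sum_j\sigma_1(\cdot-q_j(t))$, $\eta(t,u)=\int_0^\tau\kg(u+s)\dot\rho(t-s)\ud s$, and
\[
\En=\frac12\sum_j|\dot q_j|^2-\frac\kappa2\sum_{j,k}\Sigma(q_j-q_k)+\frac12\int_0^\tau\|\eta(\cdot,u)\|^2\ud u,\qquad \Di=\frac12\|\kg*\dot\rho\|^2,
\]
where the convolution is in time. Then $\dot\En=-\Di+\sum_jf_j\cdot\dot q_j$.
\end{lemma}

\noindent{\bf Proof.}
We have $\|\rho\|^2=\sum_{j,k}\Sigma(q_j-q_k)$ and $\sum_j\dot q_j\cdot(\ddot q_j-f_j)=\langle\dot\rho,\kp*\rho\rangle=\langle\dot\rho,\kappa\rho-\kk*\dot\rho\rangle$. Moreover $\partial_t\eta=\partial_u\eta+\kg(u)\dot\rho$, $\eta(t,0)=\kg*\dot\rho$, $\eta(t,\tau)=0$ and $\int\kg(u)\eta\ud u=\kk*\dot\rho$. Hence the derivative of the last term of $\En$ is $-\Di+\langle\dot\rho,\kk*\dot\rho\rangle$.
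\QED

For a solution of \eqref{sys}, it follows that the velocities are bounded and that $\Di$ is integrable on $[t_0,\infty)$. By \eqref{delay}, the second and third derivatives of the $q_j$ are bounded too.

We shall see that the linearized dynamics of a cluster of $m$ particles is governed by
\[
\omega_m=\sqrt{m\kappa\alpha},\qquad\chi_m(\nu)=i\nu+m\alpha\,\widehat\kk(\nu).
\]
Note that $\chi_m(0)>0$. We say that $c$ is \emph{resonant} if, for some $m\leq P$, either $\chi_m$ has a real zero, or $m\geq2$ and $\widehat\sigma_2(l\omega_m/c)=0$ for some $l\in\{1,\dots,m\}$. Finally, we set
\[c_0=4R_2P\,\omega_P.\]

\begin{lemma}\label{lem_res}
The resonant speeds lie in $(0,c_0)$ and can only accumulate at $0$. There is none if $\widehat\sigma_2$ has no real zero.
\end{lemma}

\noindent{\bf Proof.}
By \eqref{kernels}, a resonance requires a zero $\zeta>0$ of $\widehat\sigma_2$ such that $c\zeta=l\omega_m$ or $c^2\zeta^2=m\alpha(\kappa-\widehat\kp(c\zeta))$. The number $\widehat\kp(c\zeta)$ does not depend on $c$, and its modulus is at most $\kappa$. So each $\zeta$ accounts for finitely many speeds, all of them at most $\sqrt2P\omega_P/\zeta$. The zeros of $\widehat\sigma_2(r)=\int\sigma_2(z)\cos(rz_1)\ud z$ are isolated, and none lies in $[0,\frac\pi{2R_2}]$.
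\QED

\section{Non radiating motions, formation of clusters}\label{clusters}

We say that a solution \emph{forms clusters} if $\dot q_j(t)\to0$ for all $j$, and if there is a partition $\Pi_1,\dots,\Pi_L$ of $\{1,\dots,P\}$ such that $|q_j-q_k|\to0$ when $j,k$ are in the same block, while $\liminf|q_j-q_k|\geq2R_1$ otherwise.

\begin{theo}\label{th_clusters}
If $c>c_0$, or if \eqref{NP} holds, then every solution of \eqref{sys} forms clusters. Conversely, let $P\geq2$ and suppose that $\widehat\sigma_2(k\lambda)=0$ for some $\lambda>0$ and all $k\geq1$. Then, for every $c<2\omega_2/\lambda$, there is a solution whose positions are periodic and not all constant.
\end{theo}

Condition \eqref{NP} does fail for some $\sigma_2$, for instance for the convolution of a radial bump function with the surface measure of a sphere.

\subsection{Rigidity of non radiating motions}

Let $q_1,\dots,q_m:\R\to\R^d$, with $m\leq P$, be $C^1$ curves with bounded velocities. We call them \emph{non radiating} if the measure
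\[\bar\mu=\int\kg(s)\sum_j\delta_{q_j(t-s)}\ud s\]
does not depend on $t$. This is equivalent to $\kg*\dot\rho=0$, because $\widehat\sigma_1$ is analytic and not identically $0$.

\begin{lemma}\label{lem_rigid}
Non radiating curves are constant in each of the following cases:
\begin{itemize}
\item[(a)] $c>c_0$ and they solve \eqref{delay} on $\R$;
\item[(b)] \eqref{NP} holds.
\end{itemize}
\end{lemma}

Case (b) relies on two classical results.
\begin{itemize}
\item Theorems of Meyer and Rosenthal (see \cite[Lecture~1]{Kol}). Let $\mu=\sum c_t\delta_t$ be a tempered distribution on $\R$, with a locally finite support and finitely many distinct weights $c_t\neq0$. If $\widehat\mu$ is a Radon measure with $|\widehat\mu|([-R,R])=\OO(R)$, then each level set of $t\mapsto c_t$ differs by a finite set from a finite union of two sided arithmetic progressions.
\item The Skolem--Mahler--Lech theorem \cite{Lech}. If $u(k)=\sum_lc_l\beta_l^k$ is a finite sum with $\beta_l\in\C\setminus\{0\}$, there is an integer $M\geq1$ such that $k\in\Z\mapsto u(Mk)$ either vanishes identically or has finitely many zeros.
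\end{itemize}

\noindent{\bf Proof.}
Let $V=\sup_{j,t}|\dot q_j(t)|$. Given a unit vector $e$, we set $x_j=e\cdot q_j$. Since $t$ is arbitrary in the definition of $\bar\mu$, the range of each $x_j$ is contained in the support of the projection of $\bar\mu$ on $\R e$.

(a) This support is covered by $P$ intervals of length $\tau V$, and the range of $x_j$ is an interval. So each trajectory has diameter at most $\delta=P\tau V$. By \eqref{delay}, $|\ddot q_j(t)-\ddot q_j(t')|\leq2P\kappa\alpha\delta=2\omega_P^2\delta$. The time average of $\ddot q_j$ is $0$, hence $|\ddot q_j|\leq2\omega_P^2\delta$. We apply Landau's inequality $\|f'\|_\infty^2\leq4\|f\|_\infty\|f''\|_\infty$ to $x_j$ minus the midpoint of its range. It gives $V\leq2\omega_P\delta=(c_0/c)V$, so that $V=0$.

(b) Suppose that some $x_j$ is not constant, and let $I$ be the interior of its range. Let $\mathcal N_a(t)=\#\{k:\ x_k(t)>a\}$. The function $\kg*\mathcal N_a$ is constant, equal to $\mathfrak m(a)\int\kg$, say, and $\mathfrak m$ is strictly decreasing on $I$. Let $n_T(a)=\sum_k\#\{t\in[0,T]:\ x_k(t)=a\}$. The area formula gives $\int n_T(a)\ud a\leq PVT$. By Fatou's lemma and Sard's theorem, we can thus fix $a\in I$ such that
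\[
\liminf_{T\to\infty}\frac{n_T(a)}T<\infty,\qquad\text{$a$ is a regular value of all the $x_k$},\qquad\mathfrak m(a)\notin\mathbb Q.
\]
Then $\mu=\mathcal N_a'$ has a locally finite support and integer weights in $[-P,P]$.

The Fourier transform of $\mathcal N_a-\mathfrak m(a)$ is supported in the real zero set of $\widehat\kg$. This set does not contain $0$, and it has $\OO(R)$ points in $[-R,R]$ by Jensen's formula. Since $\mathcal N_a$ is bounded, no derivative of a Dirac mass can occur, and
\[
\widehat{\mathcal N_a}=2\pi\sum_\nu b_\nu\delta_\nu,\qquad b_\nu=\lim_{T\to\infty}\frac1T\int_0^T\mathcal N_a(t)e^{-i\nu t}\ud t,\qquad b_0=\mathfrak m(a).
\]
An integration by parts gives $|\nu b_\nu|\leq\liminf n_T(a)/T$. Hence $|\widehat\mu|([-R,R])=\OO(R)$, and the theorems of Meyer and Rosenthal apply. Gathering the progressions with commensurable steps, we write $\mu=\mu_0+\sum_{i\geq1}\mu_i$. Here the sum is finite, all the weights are integers, $\mu_0$ has a finite support, and the $\mu_i$ are periodic with pairwise incommensurable periods $T_i$. As $\widehat\mu_0$ is both a continuous function and an atomic measure, $\mu_0=0$.

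Let $u_i(k)=\int_{[0,T_i)}e^{-2\pi\mathrm ikt/T_i}\ud\mu_i(t)$, and let $M_i$ be given by the Skolem--Mahler--Lech theorem. The spectra of the $\mu_i$ only meet at $0$. So $k\neq0$ and $u_i(k)\neq0$ imply $\widehat\sigma_2(2\pi k/(cT_i))=0$. If $u_i(M_ik)\neq0$ for all $k\geq k_0\geq1$, then \eqref{NP} fails with $\lambda=2\pi k_0M_i/(cT_i)$. Therefore $u_i$ vanishes on $M_i\Z$, for every $i$. In particular $u_i(0)=0$, and $\mu_i$ has a periodic, integer valued primitive $\mathcal N^i$. Its Fourier coefficients vanish on $M_i\Z\setminus\{0\}$, so that $\sum_{l=1}^{M_i}\mathcal N^i(t+lT_i/M_i)$ is constant, equal to an integer. The mean of $\mathcal N^i$ is thus rational. But $\mathcal N_a-\sum_i\mathcal N^i$ is an integer constant, and $\mathfrak m(a)$ is irrational. This is a contradiction.
\QED

\subsection{Proof of Theorem~\ref{th_clusters}}

Let $t_n\to\infty$. Along a subsequence, each difference $q_j(t_n)-q_k(t_n)$ converges or goes to infinity, which splits the particles into groups. After a translation and a further extraction, the curves $q_j(t_n+\cdot)$ of each group converge in $C^2_{\rm loc}$ to a solution of \eqref{delay} on $\R$ with bounded velocities. On bounded time intervals, the densities of different groups have disjoint supports for large $n$. Since $\Di$ is integrable, each limit is non radiating, hence constant by Lemma~\ref{lem_rigid}. A constant solution satisfies
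\[
0=2\sum_{j}q_j\cdot\sum_k\nabla\Sigma(q_j-q_k)=\sum_{j,k}|q_j-q_k|\,\Sigma'(|q_j-q_k|),
\]
so no mutual distance lies in $(0,2R_1)$; this is \cite[Proposition~3.1]{GMOR}. We have shown that $\dot q_j(t)\to0$ and that $|q_j(t)-q_k(t)|$ has no limit point in $(0,2R_1)$. By continuity, the solution forms clusters.

We turn to the converse. It is enough to consider two particles, the other ones being put at rest far away. Let $T=2\pi/(c\lambda)$. For $x\in H^1_{\rm loc}(\R)$ with $x(t+T)=-x(t)$, we set $q_1=-q_2=xe_1$. The density $\rho$ is then $T$-periodic. We consider
\[\mathcal A(x)=\int_0^T\Big(\dot x^2+\frac12\langle\rho,\kp*\rho\rangle\Big)\ud t.\]
The second term is non negative and continuous for the uniform convergence, so $\mathcal A$ has a minimizer. The quadratic part of $\mathcal A$ at $0$ is $\int_0^T(\dot x^2-\omega_2^2x^2)\ud t$. It is negative for $x=\cos(\pi t/T)$, since $\pi/T<\omega_2$. Hence the minimizer is not $0$, and it is not constant. By \eqref{kernels}, $\widehat\kp$ is real on $c\lambda\Z$, so the convolution with $\kp$ is symmetric on $T$-periodic functions. The Euler--Lagrange equation of $\mathcal A$ is therefore \eqref{delay}.
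\QED

\section{Algebraic decay of the velocities}\label{algebraic}

From now on we consider a solution which forms clusters. For a cluster $\Pi$ with $m$ particles, we set
\[
X=\frac1m\sum_{j\in\Pi}q_j,\qquad v=\dot X,\qquad y_j=q_j-X,\qquad\epsilon_\Pi=\max_{j\in\Pi}\big(|y_j|+|\dot q_j|\big).
\]
We write $X_\ell,m_\ell$ when $\Pi=\Pi_\ell$, and $\epsilon=\max_\Pi\epsilon_\Pi$. A bar denotes the average over $j\in\Pi$, and $\tilde\epsilon(t)=\sup_{[t-\tau,t]}\epsilon$; the function $\tilde\epsilon_\Pi$ is defined likewise. The particles of $\Pi$ solve \eqref{delay}, with the sum restricted to $\Pi$, and with the additional forces
\[f_j(t)=\sum_{k\notin\Pi}\int_0^\tau\kp(s)\nabla\Sigma(q_j(t)-q_k(t-s))\ud s.\]
We denote by $\rho_\Pi,\En_\Pi,\Di_\Pi$ the corresponding quantities of Lemma~\ref{lem_energy}. The forces $f_j$ need not vanish for large times, since the distance between two clusters may tend to $2R_1$.

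\begin{proposition}\label{prop_alg}
Suppose that $c$ is not resonant or that \eqref{NP} holds. Then $\epsilon(t)=\OO(t^{-a})$ for some $a>0$.
\end{proposition}

The key step is a lower bound on the dissipation.

\begin{lemma}\label{lem_obs}
Under the same assumption, each cluster $\Pi$ admits an integer $K\geq1$, with $K=m$ if $c$ is not resonant, and constants $R<R_1$, $T\geq\tau$, $C$ such that, for large $t$,
\begin{multline*}
\epsilon_\Pi(t)\leq\frac1{40}\sup_{|s-t|\leq T}\epsilon_\Pi(s)+C\sup_{|s-t|\leq T}\max_{j\in\Pi}|f_j(s)|\\
+C\Big(\int_{t-T}^{t+T}\|\kg*\dot\rho_\Pi(s)\|_{L^2(B(X(t),R))}^2\ud s\Big)^{\frac1{2K}}.
\end{multline*}
\end{lemma}

\noindent{\bf Proof.}
\emph{Step 1: the linearized problem.} Let $\mathcal V$ be the space of solutions $(x_j)_{j\in\Pi}$ on $\R$ of
\[\ddot x_j=-m\alpha\big(\kappa x_j-\kp*\bar x\big),\]
with bounded velocities and $\bar x(0)=0$. The differences $x_j-\bar x$ are harmonic oscillations with frequency $\omega_m$. The bounded function $u=\dot{\bar x}$ solves $\dot u+m\alpha\,\kk*u=0$, so its spectrum lies in the real zero set of $\chi_m$, which is finite and does not contain $0$. Hence $\mathcal V$ is a finite dimensional space of trigonometric polynomials, and its only constant element is $0$. We claim that there is $K$ such that $x\in\mathcal V$ vanishes as soon as
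\begin{equation}\label{moments}
\kg*\frac{\ud}{\ud s}\sum_{j\in\Pi}x_j^\beta=0\qquad\text{for all multi-indices $\beta$ with $|\beta|\leq K$.}
\end{equation}

If $c$ is not resonant, then $\bar x=0$. There is nothing more to prove if $m=1$. For $m\geq2$ and $|\beta|\leq m$, the frequencies of $\sum_jx_j^\beta$ are of the form $l\omega_m$ with $|l|\leq m$, and $\widehat\kg$ does not vanish there. So \eqref{moments} with $K=m$ says that these sums are constant. By Newton's identities, each coordinate of $x_j$ is a root of a fixed polynomial. Thus $x$ is constant.

In the other case, we note that \eqref{moments} is a family of polynomial equations on $\mathcal V$. By Hilbert's basis theorem, there is $K$ such that the equations with $|\beta|\leq K$ imply all the other ones. All the moments of $\int\kg(s)\sum_j\delta_{x_j(t-s)}\ud s$ are then independent of $t$, and $x$ is constant by Lemma~\ref{lem_rigid}(b).

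\emph{Step 2: the dissipation controls the moments.} The functions $\partial^\beta\sigma_1$, $|\beta|\leq K$, are linearly independent. They remain so in $L^2(B(0,R))$ when $R<R_1$ is close to $R_1$. By duality there are $\phi_\beta\in L^2(B(0,R))$ such that the smooth functions $\Theta_\beta=\sigma_1*\phi_\beta$ satisfy $\Theta_\beta(x)=x^\beta+\OO(|x|^{K+1})$. Testing against $\phi_\beta(\cdot-X(t))$, with $t$ fixed, we get
\begin{equation}\label{test}
\Big|\kg*\frac{\ud}{\ud s}\sum_{j\in\Pi}\Theta_\beta\big(q_j(s)-X(t)\big)\Big|\leq C\|\kg*\dot\rho_\Pi(s)\|_{L^2(B(X(t),R))}.
\end{equation}

\emph{Step 3: compactness.} If the lemma fails, there are times $t_n\geq2n$ at which the inequality is violated with $T=C=n$. Let $\epsilon_n=\sup_{|s-t_n|\leq n}\epsilon_\Pi(s)$, which is positive and tends to $0$. Then $\epsilon_\Pi(t_n)>\epsilon_n/40$, the forces are at most $\epsilon_n/n$ on $[t_n-n,t_n+n]$, and the integral is at most $(\epsilon_n/n)^{2K}$. The curves
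\[x_j^n(s)=\frac{q_j(t_n+s)-X(t_n)}{\epsilon_n}\]
have bounded velocities and accelerations on $[\tau-n,n]$. A subsequence converges in $C^1_{\rm loc}$ to some $x\in\mathcal V$, and $x\neq0$. For $|\beta|\leq K$, we have $\epsilon_n^{-|\beta|}\Theta_\beta(\epsilon_n\xi)\to\xi^\beta$ in $C^1_{\rm loc}(\R^d)$. Dividing \eqref{test} by $\epsilon_n^{|\beta|}$ and letting $n\to\infty$, we obtain \eqref{moments}. This contradicts Step 1.
\QED

The next lemma turns such inequalities into rates.

\begin{lemma}\label{lem_seq}
Let $h,\Di,r$ be non negative functions, with $h\to0$, $\Di$ integrable and $r=\OO(t^{-\infty})$. Suppose that, for large $t$,
\[
h(t)\leq\frac1{20}\sup_{|s-t|\leq T}h(s)+C\Big(\int_{t-T}^{t+T}\Di\Big)^{\frac1{2K}}+r(t),\qquad\int_t^\infty\Di\leq C\sup_{[t-T,t]}h^2+r(t).
\]
Let $a_n=\sup_{[nT,(n+1)T]}h$ and $U_n=\sum_{i\geq n}a_i^{2K}$. If $K\geq2$, then $U_n=\OO(n^{-1/(K-1)})$. If $K=1$, then $U_n=\OO(n^{-\infty})$, and the decay is exponential when $r=0$.
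\end{lemma}

\noindent{\bf Proof.}
We write $r_n$ for sequences which are $\OO(n^{-\infty})$, and which vanish if $r=0$. For large $n$, the first inequality gives
\[a_n^{2K}\leq\frac16\big(a_{n-1}^{2K}+a_n^{2K}+a_{n+1}^{2K}\big)+C\int_{(n-1)T}^{(n+2)T}\Di+r_n.\]
We sum over a finite range of indices, absorb the first term, and let the upper index go to infinity. With the second inequality, we get $U_n\leq C(a_{n-1}^{2K}+a_{n-2}^2)+r_n$. Hence
\[U_n+C^{-1}U_n^K\leq U_{n-2}+r_n.\]
This settles the case $K=1$. For $K\geq2$ and $A$ large, the sequence $An^{-1/(K-1)}$ satisfies the reverse inequality for all $n\geq3$, and we conclude by induction.
\QED

\noindent{\bf Proof of Proposition~\ref{prop_alg}.}
The total energy $\En$ decreases to $\En_\infty=-\frac\kappa2\Sigma(0)\sum_\ell m_\ell^2$. From its expression,
\begin{equation}\label{tail}
0\leq\int_t^\infty\Di=\En(t)-\En_\infty\leq C\tilde\epsilon(t)^2-\frac\kappa2\sum_{j\not\sim k}\Sigma(q_j(t)-q_k(t)),
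\end{equation}
where $j\not\sim k$ means that $j$ and $k$ lie in different clusters. So $\Sigma(q_j-q_k)\leq C\tilde\epsilon^2$ for such pairs. Lemma~\ref{lem_Sigma}(ii), followed by Lemma~\ref{lem_Sigma}(iii) with $\delta=\tau\tilde\epsilon$ and $N=2$, gives $|f_j|\leq C\tilde\epsilon^{3/2}$ for large $t$. Since $R<R_1$, the other clusters do not contribute to $\kg*\dot\rho(s)$ on $B(X(t),R)$ when $|s-t|$ is bounded and $t$ is large. The integrand in Lemma~\ref{lem_obs} is therefore at most $2\Di(s)$. We take the maximum over the clusters, with a common $K\geq2$ and a larger $T$, and we absorb the forces in the first term. Together with \eqref{tail}, this gives the assumptions of Lemma~\ref{lem_seq} for $h=\epsilon$. The result follows with $a=\frac1{2K(K-1)}$.
\QED

\section{Large time behavior of the clusters}\label{large}

\begin{theo}\label{th_main}
Let $d\geq1$ and $P\geq1$. Suppose that $c>c_0$, or that \eqref{NP} holds and $c$ is not resonant. Then every solution of \eqref{sys} forms clusters, and their centers converge to points $X_\ell^\infty$ at mutual distances at least $2R_1$. For a cluster $\Pi_\ell$ of $m\geq2$ particles, we have
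\[
\max_{j\in\Pi_\ell}\big(|q_j(t)-X_\ell^\infty|+|\dot q_j(t)|\big)=\OO\big(t^{-\frac1{2m-2}}\big),\qquad|X_\ell(t)-X_\ell^\infty|+|\dot X_\ell(t)|=\OO\big(t^{-\frac3{2m-2}}\big).
\]
For $m=1$, both quantities are $\OO(t^{-\infty})$, and they decay exponentially if $X_\ell^\infty$ is at a distance larger than $2R_1$ from the other limits.
\end{theo}

By Theorem~\ref{th_clusters} and Lemma~\ref{lem_res}, the solution forms clusters and $c$ is not resonant. The proof uses nothing else. The main difficulty is that the velocities are not integrable, so we have to show that the internal oscillations do not propel a cluster.

\subsection{The motion of the center}

Write $\nabla\Sigma(x)=-\alpha x+B(x)$, where $B$ is smooth, odd, and $\OO(|x|^3)$ at the origin. For $j,k\in\Pi$, let
\[
\xi_{jk}(t,s)=y_j(t)-y_k(t-s)+\int_{t-s}^tv,\qquad b_j(t)=\sum_{k\in\Pi}\int_0^\tau\kp(s)B(\xi_{jk}(t,s))\ud s.
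\]
Since $\xi_{jk}(t,s)=q_j(t)-q_k(t-s)$, the equations of the cluster read
\begin{equation}\label{yv}
\ddot y_j+\omega_m^2y_j=b_j-\bar b+f_j-\bar f,\qquad\dot v+m\alpha\,\kk*v=\bar b+\bar f.
\end{equation}
The characteristic function $\lambda+m\alpha\int\kk(s)e^{-\lambda s}\ud s$ of the second equation does not vanish for $\Rea\lambda>0$. Indeed, the real part of the integral is non negative there, by \eqref{kernels} and the maximum principle. It does not vanish for $\Rea\lambda=0$ either, because $\chi_m$ has no real zero. By the theory of linear delay equations \cite{HVL}, the fundamental solution $G$ decays exponentially, $\int G=1/\chi_m(0)$, and
\begin{equation}\label{duhamel}
v=G*(\bar b+\bar f)+\OO(e^{-t/C}),
\end{equation}
where $\bar b$ and $\bar f$ are extended by $0$ before $t_0$.

We call \emph{slow weight} a bounded function $\varphi$ such that, for some $N$ and all large $t$, we have $\varphi(t)\geq t^{-N}$ and $\varphi(t+s)\leq C\varphi(t)$ for $|s|\leq\log^2t$. Negative powers of $t$ are slow weights, and so are sums and products of slow weights. A bound $\OO(\varphi)$ is preserved by bounded shifts and by convolution with $G$. We shall average over half periods by means of
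\[\Av h(t)=\frac12\Big(h(t)+h\Big(t+\frac\pi{\omega_m}\Big)\Big).\]

\begin{lemma}\label{lem_drift}
Suppose that $\epsilon_\Pi=\OO(t^{-a})$ with $a>0$, and that $f_j=\OO(\varphi)$ for $j\in\Pi$, where $\varphi$ is a slow weight. Then, for $n$ large enough,
\[\frac{\ud}{\ud t}\Av^nX=\Av^n(G*\bar f)+\OO(t^{-2a}\varphi).\]
\end{lemma}

\noindent{\bf Proof.}
We show by induction on $n$ that
\begin{equation}\label{induc}
\Av^ny_j,\ \Av^nv=\OO\big(t^{-(2n+1)a}+\varphi\big),\qquad\Av^nb_j=\OO\big(t^{-(2n+3)a}+t^{-2a}\varphi\big).
\end{equation}
The first bound holds for $n=0$. Suppose that it holds up to the order $n$. Then it also holds for $\xi=\xi_{jk}(\cdot,s)$, uniformly in $s\in[0,\tau]$. Let $\xi_i=(-1)^i\xi(t+i\pi/\omega_m)$. The forward difference of order $l$ of the sequence $(\xi_i)$ is equal to $\pm2^l\Av^l\xi$ at a shifted time. Since $B$ is odd, $(-2)^n\Av^nB(\xi)$ is likewise the forward difference of order $n$ of $(B(\xi_i))$ at $i=0$. We replace $B$ by a Taylor polynomial of high degree, at the cost of an arbitrarily large power of $t^{-a}$. By the discrete Leibniz rule, a monomial of degree $p\geq3$ contributes products of $p$ differences of $(\xi_i)$, whose orders $l_1,\dots,l_p$ add up to $n$. The factor of order $l$ is $\OO(t^{-(2l+1)a}+\min(\varphi,t^{-a}))$. Each product is thus $\OO(t^{-(2n+p)a}+t^{-2a}\varphi)$, which proves the second bound at the order $n$.

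Next, $u=\Av^ny_j$ solves $\ddot u+\omega_m^2u=\OO(t^{-(2n+3)a}+\varphi)$. Free oscillations change sign after half a period, so Duhamel's formula gives $\Av u=\OO(t^{-(2n+3)a}+\varphi)$. The same bound for $\Av^{n+1}v$ follows from \eqref{duhamel}. This proves \eqref{induc}. For $n$ large we get $\Av^n\bar b=\OO(t^{-2a}\varphi)$, and we conclude with \eqref{duhamel}.
\QED

\subsection{Proof of Theorem~\ref{th_main}}

\emph{Step 1: the forces between clusters are $\OO(t^{-\infty})$.} Let $a$ be given by Proposition~\ref{prop_alg}. For $Y=(Y_1,\dots,Y_L)\in(\R^d)^L$, we set
\[
W(Y)=\kappa\sum_{\ell<\ell'}m_\ell m_{\ell'}\Sigma(Y_\ell-Y_{\ell'}),\qquad F(Y)=\sum_{\ell<\ell'}|\nabla\Sigma(Y_\ell-Y_{\ell'})|.
\]
When the mutual distances are at least $R_1$, we have
\begin{equation}\label{WF}
W\leq CF,\qquad F\leq CW^{3/4},\qquad F\leq C|\nabla W|.
\end{equation}
The first two bounds come from Lemma~\ref{lem_Sigma}(ii). For the third one, we link $\ell$ and $\ell'$ when $|Y_\ell-Y_{\ell'}|<2R_1$. A connected component $\mathcal C$ has diameter at most $2PR_1$, and for $\ell_0\in\mathcal C$ we have
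\[
\sum_{\ell\in\mathcal C}(Y_\ell-Y_{\ell_0})\cdot\nabla_\ell W=\kappa\sum_{\ell<\ell'\text{ in }\mathcal C}m_\ell m_{\ell'}|Y_\ell-Y_{\ell'}|\,\Sigma'(|Y_\ell-Y_{\ell'}|),
\]
where all the terms in the right hand side have the same sign.

Fix $N$, and let $\varphi(t)=F(X_1(t),\dots,X_L(t))+t^{-N}$. For $|s|\leq2\log^2t$, the particles of $\Pi_\ell$ at time $t+s$ are within $\OO(t^{-a}\log^2t)$ of $X_\ell(t)$. By Lemma~\ref{lem_Sigma}(iii), moving the $X_\ell(t)$ by such an amount changes $\nabla\Sigma(X_\ell-X_{\ell'})$ by $o(\varphi(t))$. It follows that $\varphi$ is a slow weight and that, for $j\in\Pi_\ell$ and uniformly in $|s|\leq\frac32\log^2t$,
\[f_j(t+s)=\frac1{m_\ell}\nabla_\ell W(X_1(t),\dots,X_L(t))+o(\varphi(t)).\]
We apply Lemma~\ref{lem_drift} to each cluster, and we call $Y_\ell=\Av^nX_\ell$ its averaged center. As $Y_\ell-X_\ell=\OO(t^{-a})$, we obtain
\[
m_\ell\,\chi_{m_\ell}(0)\,\dot Y_\ell=\nabla_\ell W(Y)+o(\varphi),\qquad\varphi=F(Y)+t^{-N}+o(\varphi).
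\]
Suppose that $W(Y(t))\geq t^{-N}$ at some large time. By \eqref{WF}, we then have $\varphi\leq C|\nabla W(Y)|$, and thus $\frac{\ud}{\ud t}W(Y)>0$. So $W(Y)$ stays above $t^{-N}$ and increases for ever. This is impossible, since $W(Y(t))\to0$. Hence $W(Y)<t^{-N}$ for large $t$, and \eqref{WF} yields $f_j=\OO(\varphi)=\OO(t^{-3N/4})$. Here $N$ is arbitrary.

\emph{Step 2: the rate.} Fix a cluster $\Pi$, and let $H=\En_\Pi+\frac\kappa2m^2\Sigma(0)$. For large $t$, we have $\epsilon_\Pi^2\leq CH$ and $H\leq C\tilde\epsilon_\Pi^2$. By Lemma~\ref{lem_energy} and Step 1,
\begin{equation}\label{Hmono}
H(t)=\int_t^\infty\Di_\Pi+\OO(t^{-\infty}).
\end{equation}
Thanks to Lemma~\ref{lem_obs}, we can apply Lemma~\ref{lem_seq} to $h=\epsilon_\Pi$ and $\Di_\Pi$, with $K=m$. This proves the statements for $m=1$, since the force vanishes for large times when the particle ends at a distance larger than $2R_1$ from the other ones. For $m\geq2$, we get $U_n\leq Cn^{-1/(m-1)}$. So there is $i\in[n,2n]$ with $a_i^{2m}\leq Cn^{-m/(m-1)}$, and then $H((i+1)T)\leq Cn^{-1/(m-1)}$. By \eqref{Hmono}, this bound persists at later times. Therefore $\epsilon_\Pi=\OO(t^{-a})$ with $a=\frac1{2m-2}$.

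\emph{Step 3: the center.} We have $b_j=\OO(t^{-3a})$, hence $v=\OO(t^{-3a})$ by \eqref{duhamel}. We use Lemma~\ref{lem_drift} with $\varphi=t^{-N}$ and $N>1+3a$. It shows that $\Av^nX$ has a limit $X^\infty$, with an error $\OO(t^{1-N})$. Finally, the bound on $v$ gives $X-\Av^nX=\OO(t^{-3a})$.
\QED

\begin{rmk}
Theorem~\ref{th_main} contains the decay rate of Theorem~\ref{th_old}; we do not track the dependence of the constants on $c$. Indeed, if the initial field is $0$ and all the particles are at rest at the origin, then $\En(\tau)=-\frac\kappa2P^2\Sigma(0)$. For nearby positions and velocities, $\En(\tau)$ is still below the value of $\En_\infty$ for any partition with $L\geq2$. The particles thus end in a single cluster, located at $0$ when $q_2=-q_1$.
\end{rmk}

\begin{rmk}\label{rmk_res}
Suppose that \eqref{NP} holds and that $c$ is resonant. Clusters still form and the velocities decay algebraically, by Theorem~\ref{th_clusters} and Proposition~\ref{prop_alg}. If no $\chi_m$ has a real zero, Steps 1 and 3 apply with the exponent of Proposition~\ref{prop_alg}, and the positions converge. We do not know whether they always converge when some $\chi_m$ has a real zero.
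\end{rmk}

\section{Optimality of the rates}\label{optimal}

\begin{theo}\label{th_opt}
Let the assumptions of Theorem~\ref{th_main} hold.
\begin{itemize}
\item[(i)] Let $\Pi$ be a cluster whose particles do not all have the same initial position and velocity. Then $\sum_{j\in\Pi}(|y_j|^2+|\dot y_j|^2)\geq\frac1{Ct}$ for large $t$. In particular, the amplitude of such a pair is exactly of order $t^{-1/2}$.
\item[(ii)] For every $m\in\{2,\dots,P\}$, there is a solution of \eqref{sys} such that
\[
q_j(t)=X^\infty+C_m\,t^{-\frac1{2m-2}}\Big(\cos\Big(\theta(t)+\frac{2\pi j}m\Big)e_1+o(1)\Big),\qquad j=1,\dots,m,
\]
with $C_m>0$ and $\dot\theta(t)\to\omega_m$.
\end{itemize}
\end{theo}

\subsection{The general lower bound}

We prove (i). All the particles move in the same potential $\Phi(t,\cdot)=\sigma_1*\int\sigma_2\psi\ud z$. So $\delta_{jk}=q_j-q_k$ solves the linear equation
\[\ddot\delta_{jk}=-\Big(\int_0^1D^2\Phi(t,q_k+\vartheta\delta_{jk})\ud\vartheta\Big)\delta_{jk},\]
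and $E=\sum_{j,k\in\Pi}(|\dot\delta_{jk}|^2+\omega_m^2|\delta_{jk}|^2)$ never vanishes. It is comparable to the quantity in the statement. For large $t$ and $j,k\in\Pi$, the matrix above is $\omega_m^2\mathbb I+\OO(\tilde\epsilon_\Pi^2)+\OO(t^{-\infty})$. Indeed, the positions converge algebraically and $\Sigma$ vanishes to infinite order on $\{|x|\geq2R_1\}$, so the other clusters only contribute to the last term. Hence
\[|\dot E|\leq C\big(\tilde\epsilon_\Pi^2+t^{-2}\big)E.\]
Since $\epsilon_\Pi=\OO(t^{-a})$ with $a>0$, the function $\varphi=\sqrt E+t^{-1}$ is a slow weight. If $v=\OO(\varphi+t^{-a'})$, then $b_j=\OO(t^{-2a}(\varphi+t^{-a'}))$, and \eqref{duhamel} gives $v=\OO(\varphi+t^{-a'-2a})$. After finitely many iterations, $v=\OO(\varphi)$. Thus $|\dot E|\leq C(E+t^{-2})E$, and $\frac{\ud}{\ud t}\frac1E\leq C+Ct^{-2}\frac1E$. Gr\"onwall's lemma gives $1/E\leq Ct$.
\QED

\subsection{Construction of the slowest solutions}

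We prove (ii). It is enough to solve \eqref{delay} for $m$ particles, the other ones being put at rest far away. Motions along $\R e_1$ are preserved, so we take $y_j$ and $v$ scalar in \eqref{yv}, with $f=0$. We write $\omega=\omega_m$.

\emph{Step 1: reduction to a normal form.} Let $Z=(y_j-i\dot y_j/\omega)_j$, which belongs to the space $\C^m_0$ of complex vectors with zero sum. Then \eqref{yv} is a smooth autonomous delay equation for $(Z,v)$. Its linear part is $\dot Z=i\omega Z$, $\dot v=-m\alpha\,\kk*v$, and the latter equation is exponentially stable. We use the center manifold theorem for delay equations \cite{HVL,DGVW,FM}. For each $N$, there is a locally invariant manifold of class $C^N$, on which the history of $(Z,v)$ is a function of the present value of $Z$. The small solutions of the resulting differential equation on $\C_0^m$ give solutions of the delay equation. The Taylor coefficients of this manifold at $0$ are uniquely determined. They are therefore independent of $N$, and equivariant under the permutations of the particles and under $(Z,v)\mapsto(-Z,-v)$.

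The Poincar\'e--Dulac procedure provides a formal change of variables $Z=u+\dots$, with the same symmetries, which turns the equation into $\dot u=V(u)$. Here $V$ is a formal series in $(u,\bar u)$ which commutes with the permutations and with all the rotations $u\mapsto e^{i\theta}u$. Truncating the change of variables, we get the exact equation
\begin{equation}\label{NF}
\dot u=V_N(u)+\mathcal R_N(u),\qquad\mathcal R_N(u)=\OO(|u|^N),\quad D\mathcal R_N(u)=\OO(|u|^{N-1}),
\end{equation}
where $V_N$ gathers the terms of $V$ of degree less than $N$.

Let $\zeta=(e^{2\pi ij/m})_{j}\in\C_0^m$. The line $\C\zeta$ is the set of fixed points of the symmetry $u\mapsto e^{-2\pi i/m}(u_{j+1})_j$, so $V$ is tangent to it. Hence
\[V(re^{i\theta}\zeta)=\big(\Lambda(r)+ir\Omega(r)\big)e^{i\theta}\zeta\]
with real formal series $\Lambda(r)=\OO(r^3)$ and $\Omega(r)=\omega+\OO(r^2)$.

\emph{Step 2: we have $\Lambda(r)=-\gamma_mr^{2m-1}+\dots$ with $\gamma_m>0$.} On the center manifold, $y_j$, $v$, $\En$ and $\Di$ are functions of $u$. We expand them on the line $u=re^{i\theta}\zeta$ as formal series in $re^{i\theta}$ and $re^{-i\theta}$. On such series, the time derivative acts as $\Lambda\partial_r+\Omega\partial_\theta$, and a monomial which contains $e^{il\theta}$ has degree at least $|l|$. In this step, $\OO$ refers to the order of these series.

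Adding $2\pi/m$ to $\theta$ permutes the $y_j$, and it leaves $v$ unchanged. So $v$ and $\varrho=\sum_j\sigma_1(\cdot-y_je_1)$ only contain harmonics $l\in m\Z$. Adding $\pi$ to $\theta$ changes the sign of $v$, so $v$ has no harmonic $l=0$. It follows that $v=\OO(r^m)$ and $\partial_\theta\varrho=\OO(r^m)$. Moreover $\partial_r\varrho=\OO(r)$, because $\sum_jy_j=0$. Now $\dot\rho$ is a translate of $\dot\varrho-v\,\partial_1\varrho$, which is thus $\OO(r^m)+\OO(r\Lambda)$. The same holds over the preceding time interval of length $\tau$, and therefore
\[\Di=\OO(r^{2m})+\OO(r^2\Lambda^2).\]
On the other hand, $\En=-\frac\kappa2m^2\Sigma(0)+\frac12m\omega^2r^2+\OO(r^3)$. We average the identity $\dot\En=-\Di$ over $\theta$, and we denote by $[\Di]$ the average of $\Di$. We obtain
\[\Lambda(r)\big(m\omega^2r+\OO(r^2)\big)=-[\Di].\]
This already gives $\Lambda=\OO(r^{2m-1})$. To bound $[\Di]$ from below, we use \eqref{test} with $\beta=(m,0,\dots,0)$. We have $y_j=r\cos(\theta+2\pi j/m)+\OO(r^2)$, and
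\[\sum_{j=1}^m\cos^m\Big(\theta+\frac{2\pi j}m\Big)=m2^{1-m}\cos(m\theta)+\text{constant}.\]
The left hand side of \eqref{test} is thus $m^22^{1-m}\omega r^m|\operatorname{Im}(\widehat\kg(m\omega)e^{im\theta})|+\OO(r^{m+1})$. Since $\widehat\kg(m\omega)\neq0$, the coefficient of $r^{2m}$ in $[\Di]$ is positive, which proves the claim.

\emph{Step 3: from the formal solution to a true one.} Define $\Lambda_N,\Omega_N$ from $V_N$ in the same way, with $N>2m$. Let $\dot r=\Lambda_N(r)$ and $\dot\theta=\Omega_N(r)$, with $r>0$ small. Then $r(t)\sim((2m-2)\gamma_mt)^{-1/(2m-2)}$ and $\dot\theta\to\omega$. We look for a solution of \eqref{NF} of the form $u=e^{i\theta}(r\zeta+w)$ with $w=o(r)$. Taking $r$ as the independent variable, and viewing $w$ as a vector of $\R^{2m-2}$, we have to solve
\begin{equation}\label{eqw}
w'=L_N(r)w+\mathcal H(r,w),\qquad L_N(r)=\frac{DV_N(r\zeta)-i\Omega_N(r)}{\Lambda_N(r)}.
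\end{equation}
For $|w|\leq r$, the remainder satisfies
\[|\mathcal H|\leq Cr^{1-2m}\big(|w|^2+r^N\big),\qquad|D_w\mathcal H|\leq Cr^{1-2m}\big(|w|+r^{N-1}\big).\]
The real matrix $L_N$ agrees up to $\OO(r^{N-4m})$ with a formal Laurent series $L$ which does not depend on $N$.

We apply the Hukuhara--Turrittin theorem \cite{Tur,Was} to $L$. It provides an integer $p\geq1$ and an invertible complex matrix $\mathcal T$ of formal Laurent series in $r^{1/p}$ such that
\[\mathcal T^{-1}(L\mathcal T-\mathcal T')=Q'(r)+J/r.\]
The matrix $Q$ is diagonal, its entries are polynomials in $r^{-1/p}$ without constant term, and $J$ is a constant matrix which commutes with $Q$. We truncate $\mathcal T$ once and for all at a high order, and keep the same notation. Then $|\mathcal T|+|\mathcal T^{-1}|\leq Cr^{-n_0}$ for some $n_0\geq0$, and for all large $N$ we have $\mathcal T^{-1}(L_N\mathcal T-\mathcal T')=Q'+J/r+A_N(r)$ with $A_N$ bounded near $0$. As $n_0$ and $J$ do not depend on $N$, we can choose first $M\geq|J|+3n_0+2m$, and then $N\geq M+2n_0+2m$ large. Since $L_N$ is real, $w=\Rea(\mathcal Tx)$ solves \eqref{eqw} as soon as
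\begin{equation}\label{eqx}
x'-(Q'+J/r)x=A_Nx+\mathcal T^{-1}\mathcal H\big(r,\Rea(\mathcal Tx)\big).
\end{equation}

Consider the linear equation $x'-(Q'+J/r)x=h$ on $(0,r_0]$, with $|h|\leq r^{M-1}$ and $r_0$ small. It splits into blocks on which $Q$ is a scalar $Q_0$, and the propagator from $s$ to $r$ is $e^{Q_0(r)-Q_0(s)}(r/s)^J$. If $\Rea Q_0$ is non increasing near $0$, we integrate from $0$, and we get
\[|x(r)|\leq\int_0^r(r/s)^{|J|}s^{M-1}\ud s\leq r^M.\]
Otherwise $\Rea Q_0'\geq(M+|J|+1)/r$ on $(0,r_0]$. We then integrate from $r_0$, and we get
\[|x(r)|\leq\int_r^{r_0}(r/s)^{M+1}s^{M-1}\ud s\leq r^M.\]
This defines a right inverse from $r^{M-1}L^\infty$ to $r^ML^\infty$, bounded uniformly in $r_0$. On the ball $\{|x|\leq r^M\}$, our choice of $M$ and $N$ makes the right hand side of \eqref{eqx} of size $\OO(r^M)$, with a bounded Lipschitz constant in $x$. For $r_0$ small, we thus obtain a contraction of this ball, with ratio $\OO(r_0)$. Its fixed point gives $w=\OO(r^{M-n_0})=o(r)$.

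We have found a solution of \eqref{delay}, defined for large times, with $y_j=r\cos(\theta+2\pi j/m)+o(r)$ and with velocities tending to $0$. By Theorem~\ref{th_main}, its center satisfies $X-X^\infty=\OO(r^3)$. After a translation in time, it comes from a solution of \eqref{sys} which satisfies h3).
\QED

\begin{rmk}
The solutions constructed above are special. For $m\geq3$, we do not know which rate between $t^{-1/2}$ and $t^{-1/(2m-2)}$ is typical.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BdB} L.~Bruneau and S.~De Bi\`evre, A Hamiltonian model for linear friction in a homogeneous medium, \emph{Comm. Math. Phys.} 229 (2002), 511--542.

\bibitem{dBGV} S.~De Bi\`evre, T.~Goudon and A.~Vavasseur, Particles interacting with a vibrating medium: existence of solutions and convergence to the Vlasov--Poisson system, \emph{SIAM J. Math. Anal.} 48 (2016).

\bibitem{DGVW} O.~Diekmann, S.~van Gils, S.~Verduyn Lunel and H.-O.~Walther, \emph{Delay Equations: Functional-, Complex-, and Nonlinear Analysis}, Springer, 1995.

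\bibitem{FM} T.~Faria and L.~Magalh\~aes, Normal forms for retarded functional differential equations with parameters and applications to Hopf bifurcation, \emph{J. Differential Equations} 122 (1995).

\bibitem{GMOR} T.~Goudon, B.~Marcos, T.~Oudeville and S.~Rota Nodari, On the dynamics of $N$ classical particles interacting with a complex environment, arXiv:2611.18292 (2026).

\bibitem{GV} T.~Goudon and A.~Vavasseur, Mean field limit for particles interacting with a vibrating medium, \emph{Ann. Univ. Ferrara} 62 (2016).

\bibitem{GVi} T.~Goudon and L.~Vivion, Numerical investigation of Landau damping in dynamical Lorentz gases, \emph{Phys. D} 403 (2020).

\bibitem{HVL} J.~Hale and S.~Verduyn Lunel, \emph{Introduction to Functional Differential Equations}, Springer, 1993.

\bibitem{Kol} M.~Kolountzakis, The study of translational tiling with Fourier analysis, arXiv:math/0304005 (2003).

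\bibitem{KL} M.~Kolountzakis and J.~Lagarias, Structure of tilings of the line by a function, \emph{Duke Math. J.} 82 (1996).

\bibitem{KSK} A.~Komech, H.~Spohn and M.~Kunze, Long-time asymptotics for a classical particle interacting with a scalar wave field, \emph{Comm. Partial Differential Equations} 22 (1997).

\bibitem{Kuz} A.~N.~Kuznetsov, Differentiable solutions to degenerate systems of ordinary equations, \emph{Funct. Anal. Appl.} 6 (1972).

\bibitem{Lech} C.~Lech, A note on recurring series, \emph{Ark. Mat.} 2 (1953).

\bibitem{LM} H.~Leptin and D.~M\"uller, Uniform partitions of unity on locally compact groups, \emph{Adv. Math.} 90 (1991).

\bibitem{SW} A.~Soffer and M.~Weinstein, Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations, \emph{Invent. Math.} 136 (1999).

\bibitem{Tur} H.~L.~Turrittin, Convergent solutions of ordinary linear homogeneous differential equations in the neighborhood of an irregular singular point, \emph{Acta Math.} 93 (1955).

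\bibitem{Vav} A.~Vavasseur, Long time behaviour of interacting particles through a vibrating medium: comparison between the $N$-particle systems and the natural kinetic equation dynamics, arXiv:1904.04592 (2019).

\bibitem{Was} W.~Wasow, \emph{Asymptotic Expansions for Ordinary Differential Equations}, Interscience, 1965.

\end{thebibliography}

\end{document}
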